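\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{Riesz bases and curved boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a set in $\R^d$ whose boundary can be glued by translations has a Riesz basis of exponentials once finitely many boxes, of arbitrarily small total volume, are added to it. For semialgebraic sets in the plane, and for semialgebraic sets in $\R^d$ with no segments on the boundary, the condition is also necessary.
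\end{abstract}
\maketitle

\section{Introduction}

Which sets $S\subset\R^d$ have a Riesz basis of exponentials, that is, a Riesz basis of $L^2(S)$ of the form $\{e^{2\pi i\lambda\cdot x}\}_{\lambda\in\Lambda}$ with $\Lambda\subset\R^d$? For brevity we will say that such an $S$ \emph{has a Riesz basis}. A \emph{box} will mean a product of bounded intervals. Kozma and Nitzan \cite{KN15,KN16} proved the following.

\begin{thmA}
Every finite union of boxes has a Riesz basis. If the union lies in $[0,1]^d$, the frequencies can be taken in $\Z^d$.
\end{thmA}

Debernardi and Lev \cite{DL} constructed Riesz bases for centrally symmetric convex polytopes all of whose faces are centrally symmetric. The first set with no Riesz basis was found by Kozma, Nitzan and Olevskii \cite{KNO}. Recently Wan \cite{W} and Ortega-Cerd\`a \cite{OC} showed that balls and triangles have none. Chen and Zheng \cite{CZ} showed that a convex body with a Riesz basis is a centrally symmetric polytope with centrally symmetric facets.

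Balls and triangles fail for the same reason: some piece of the boundary has no translate elsewhere on the boundary, with the set lying on its other side. One would like to know whether this is the only thing that can go wrong. For curved boundaries, the known constructions restrict the translations arithmetically. They must lie in a lattice \cite{GL14,K}, or in a group of rank $d+1$ \cite{GL18}. These results do not apply, for example, to a generic octagon with curved sides in which opposite sides are translates of each other.

In this paper we remove all arithmetic restrictions, at the price of adding a small flat set. The condition on the boundary is as follows.

\begin{definition}\label{def:glue}
A bounded set $S\subset\R^d$ \emph{can be glued} if there is an equivalence relation $\sim$ on $\partial S$ such that
\begin{enumerate}
\item[(a)] the graph of $\sim$ is closed, and the set $\{y-x: x\sim y\}$ is finite;
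\item[(b)] for every $x\in\partial S$, the function $u\mapsto\sum_{y\sim x}\one_S(y+u)$ is almost everywhere constant in a neighbourhood of $0$.
\end{enumerate}
\end{definition}

Thus, near each boundary point, finitely many translates of $S$ fit together with no gaps. The curved octagon can be glued. So can a bounded lattice tile, and it still can after finitely many balls with disjoint closures are moved, by arbitrary vectors, from its interior to its exterior. No smoothness is required.

\begin{theorem}\label{thm:main}
Let $S\subset\R^d$ be a bounded set with $|S|>0$ and $|\partial S|=0$ which can be glued. Then for every $\eps>0$ there is a finite union of boxes $M$, disjoint from $S$ and with $|M|<\eps$, such that $S\cup M$ has a Riesz basis. Moreover, $M$ can be chosen to tile $\R^d$ by a lattice.
\end{theorem}

For sets defined by polynomial inequalities there is a converse.

\begin{theorem}\label{thm:iff}
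Let $S\subset\R^d$, $d\ge2$, be a nonempty bounded semialgebraic set which is the interior of its closure. Assume either that $d=2$ or that $\partial S$ contains no line segment. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $S$ can be glued.
\item[(ii)] For every $\eps>0$ there is a finite union of boxes $M$, disjoint from $S$ and with $|M|<\eps$, such that $S\cup M$ has a Riesz basis.
\item[(iii)] There is a bounded semialgebraic set $M$, disjoint from $S$ and possibly empty, such that both $M$ and $S\cup M$ have Riesz bases.
\end{enumerate}
When $d=2$ these are also equivalent to:
\begin{enumerate}
\item[(iv)] After finitely many points are removed, $\partial S$ falls into finitely many smooth arcs. These can be arranged in pairs $\gamma$, $\gamma+t$, so that $S$ lies on one side of $\gamma$ and on the opposite side of $\gamma+t$.
\end{enumerate}
\end{theorem}

So a semialgebraic planar domain is a difference of two semialgebraic sets with Riesz bases exactly when its sides can be identified to form a translation surface. The restriction on $M$ in (iii) is essential. Without it, even the ball qualifies.

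\begin{theorem}\label{thm:tile}
Let $S\subset\R^d$ be a bounded set of positive measure whose boundary has upper box dimension less than $d$. Then for every $\eps>0$ there is a bounded measurable lattice tile $M$, disjoint from $S$ and with $|M|<\eps$, such that $S\cup M$ has a Riesz basis.
\end{theorem}

A lattice tile has an orthogonal basis of exponentials. Hence the disk, which has no Riesz basis, is obtained from a set with a Riesz basis by removing an arbitrarily small set with an orthogonal one.

We do not know whether one may take $M=\emptyset$ in Theorem \ref{thm:main}. That would give a complete description of the sets in Theorem \ref{thm:iff} which have a Riesz basis, and it is not proved here.

The idea behind the construction is that an exponential cannot be cut into pieces, whereas a function on a union of distant boxes is already in pieces. We use the basis to copy the part of a function which lives near $\partial S$ onto such boxes. There the pieces can be moved and added at will, because a very small change in a frequency produces arbitrary phases on sets that are far apart. The copying is done by pairs of nearby frequencies, which measure derivatives. The following lemma combines these two effects. We write $\wh f(\lambda)=\int f(x)e^{-2\pi i\lambda\cdot x}dx$, $\partial_\theta=\theta\cdot\nabla$ and $\ee=(1,0,\dots,0)$.

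\begin{lemma}\label{lem:main}
Let $S,V_1,\dots,V_p\subset\R^d$ be bounded measurable sets, let $\theta\in\R^d$ and let $\Lambda_0\subset\R^d$ be uniformly discrete. Let $(\lambda_\nu)_{\nu\in I}$ be points of $\Lambda_0$, each repeated a bounded number of times. Let $c_\nu$ and $v_{\nu j}$ be bounded real numbers, and let $|\omega_j(\lambda)|=1$ for $\lambda\in\Lambda_0$. Assume that the operator which sends $(f,w_1,\dots,w_p)$ to the numbers
\begin{equation}\label{eq:T}
\begin{gathered}
\wh f(\lambda)\qquad(\lambda\in\Lambda_0),\\
c_\nu\,\partial_\theta\wh f(\lambda_\nu)+\sum_{j=1}^p v_{\nu j}\,\omega_j(\lambda_\nu)\,\wh w_j(\lambda_\nu)\qquad(\nu\in I)
\end{gathered}
\end{equation}
is an isomorphism of $L^2(S)\oplus\bigoplus_j L^2(V_j)$ onto $\ell^2(\Lambda_0)\oplus\ell^2(I)$. Then there is an $R$ such that, whenever $R_1\ge R$ and $R_{j+1}\ge R\,R_j$ for all $j$, the set
\[
S\cup\bigcup_{j=1}^p(V_j+R_j\ee)
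\]
has a Riesz basis.
\end{lemma}

The gain is that the coefficients in \eqref{eq:T} may vanish, while an exponential has modulus one everywhere. The lemma is proved in \S\ref{sec:main}. The operator to which we apply it is built in \S\ref{sec:fold}, and Theorems \ref{thm:main} and \ref{thm:tile} follow in \S\ref{sec:suff}. The analytic part of Theorem \ref{thm:iff}, in \S\ref{sec:nec}, follows the method of \cite{OC} and \cite{CZ}.

\section{Preliminaries}

By duality, $\Lambda$ gives a Riesz basis for a bounded set $X$ if and only if $f\mapsto(\wh f(\lambda))_{\lambda\in\Lambda}$ is an isomorphism of $L^2(X)$ onto $\ell^2(\Lambda)$. This property is not affected by translating $X$, and it implies that $\Lambda$ is uniformly discrete. We use repeatedly that isomorphisms form an open set in the operator norm, together with the following standard estimates.

\begin{lemma}\label{lem:taylor}
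Let $X$ be bounded, and let $(\lambda_\nu)$ be a family with a bounded number of members in every unit cube. Then there is a $C$ such that for all $f\in L^2(X)$ and all vectors $h_\nu$ with $|h_\nu|\le\delta\le1$,
\begin{gather*}
\|\wh f(\lambda_\nu)\|_{\ell^2}\le C\|f\|,\qquad
\|\wh f(\lambda_\nu+h_\nu)-\wh f(\lambda_\nu)\|_{\ell^2}\le C\delta\|f\|,\\
\|\wh f(\lambda_\nu+h_\nu)-\wh f(\lambda_\nu)-h_\nu\cdot\nabla\wh f(\lambda_\nu)\|_{\ell^2}\le C\delta^2\|f\|.
\end{gather*}
\end{lemma}

\begin{proof}
The first bound is the Plancherel--P\'olya inequality. For the others, expand $\wh f$ in a Taylor series at $\lambda_\nu$ and apply the first bound to each of the functions $(-2\pi ix)^\alpha f$.
\end{proof}

A \emph{step function} is a function equal almost everywhere to a finite linear combination of indicators of boxes.

\section{Proof of the main lemma}\label{sec:main}

\subsection*{Unimodular coefficients}
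Let $\kappa>0$ and put $\mu_\nu=\lambda_\nu+\kappa^2c_\nu\theta$. Consider the operator $T_\kappa$ with coordinates
\begin{align*}
A_\lambda&=\wh f(\lambda)+\sum_j\omega_j(\lambda)\,\wh w_j(\lambda)&&(\lambda\in\Lambda_0),\\
B_\nu&=\wh f(\mu_\nu)+\sum_j\omega_j(\lambda_\nu)e^{i\kappa v_{\nu j}}\,\wh w_j(\mu_\nu)&&(\nu\in I).
\end{align*}
Replace each $w_j$ by $-i\kappa w_j$, and replace $B_\nu$ by $\kappa^{-2}(B_\nu-A_{\lambda_\nu})$. Both operations are bounded and invertible, the second because the $\lambda_\nu$ repeat boundedly often. By Lemma \ref{lem:taylor} the new coordinates are
\[
\wh f(\lambda)+O(\kappa)
\qquad\text{and}\qquad
c_\nu\partial_\theta\wh f(\lambda_\nu)+\sum_jv_{\nu j}\omega_j(\lambda_\nu)\wh w_j(\lambda_\nu)+O(\kappa),
\]
where $O(\kappa)$ refers to the operator norm. This is a small perturbation of \eqref{eq:T}. So $T_\kappa$ is an isomorphism for small $\kappa$, and we fix such a $\kappa$.

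\subsection*{Realizing the phases}
Every coordinate of $T_\kappa$ has the form
\begin{equation}\label{eq:row}
\wh f(\mu)+\sum_j\zeta_j\wh w_j(\mu),\qquad|\zeta_j|=1,
\end{equation}
and a bounded number of the points $\mu$ lie in each unit cube. Take $R\ge2$ so large that the sets $S$ and $V_j+R_j\ee$ are disjoint. A general square integrable function on their union is $F=f+\sum_jw_j(\cdot-R_j\ee)$, and
\[
\wh F(\mu')=\wh f(\mu')+\sum_je^{-2\pi iR_j\mu'\cdot\ee}\,\wh w_j(\mu').
\]
Given a coordinate \eqref{eq:row}, choose $s_j\in[0,1/R_j)$ one after another so that
\[
e^{-2\pi iR_j(\mu\cdot\ee+s_1+\dots+s_j)}=\zeta_j,
\]
and put $\mu'=\mu+(s_1+\dots+s_p)\ee$. Then $|\mu'-\mu|\le2/R$ and
\[
|e^{-2\pi iR_j\mu'\cdot\ee}-\zeta_j|\le2\pi R_j\sum_{l>j}\frac1{R_l}\le\frac{4\pi}R .
\]
Apply Lemma \ref{lem:taylor} to the fixed sets $S$ and $V_j$. It shows that the operator $F\mapsto(\wh F(\mu'))$ is within $C/R$ of $T_\kappa$, with $C$ independent of the $R_j$. For large $R$ it is therefore an isomorphism. Since it is onto, the points $\mu'$ are distinct, and they give the required Riesz basis.\qed

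\section{Folding}\label{sec:fold}

Throughout this section $S$ is bounded, $|S|>0$ and $|\partial S|=0$. For $h>0$ put $D=[0,h)^d$, $L=h\Z^d$ and $L^*=h^{-1}\Z^d$. Define
\[
J^-=\{\ell\in L:D+\ell\subset S\},\qquad
J^+=\{\ell\in L:(\overline D+\ell)\cap\overline S\ne\emptyset\},
\]
and let $J=J^+\setminus J^-$, $k=\#J^-$ and $K=\#J\ge1$. The closed cubes indexed by $J$ meet $\partial S$. Hence $Kh^d\to0$ and $kh^d\to|S|$ as $h\to0$. We assume that $h$ is small enough for $K<k$, and denote the boundary layer by
\[
S'=S\cap\bigcup_{\ell\in J}(D+\ell).
\]

\begin{lemma}\label{lem:fold}
Suppose that there are finitely many disjoint measurable sets $W_1,W_2,\dots$ covering $S'$, and vectors $t_j$, such that
\[
m(u)=\sum_j\one_{S'\cap W_j}(u+t_j)
\]
is a step function. Then there is a bounded lattice tile $M$ of measure $2Kh^d$, disjoint from $S$, such that $S\cup M$ has a Riesz basis. If the $W_j$ are finite unions of boxes, then so is $M$.
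\end{lemma}

\begin{proof}
We first find functionals which determine a function on $S'$. We then express them by derivatives, in the form \eqref{eq:T}.

\subsection*{Step 1: the boundary layer}
Write $m=\sum_Cm_C\one_C$, where the $C$ are disjoint boxes with sides at most $h$ and the $m_C$ are positive integers. For $g\in L^2(S')$ and $0\le s<m_C$ define
\[
G_{C,s}(u)=\one_C(u)\sum_jj^s\,(\one_{W_j}g)(u+t_j).
\]
For almost every $u\in C$, exactly $m_C$ indices $j$ satisfy $u+t_j\in S'\cap W_j$. For almost every $u$ outside the boxes $C$, none does. The numbers $G_{C,s}(u)$ are obtained from the corresponding values of $g$ by one of finitely many invertible Vandermonde matrices. (This is the argument used for multi-tiles in \cite{GL14,K}.) Hence $g\mapsto(G_{C,s})$ is an isomorphism of $L^2(S')$ onto $\bigoplus_CL^2(C)^{m_C}$.

By Theorem A, each $C$ has a Riesz basis with frequencies $\Lambda_C\subset L^*$. It follows that
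\begin{equation}\label{eq:layer}
g\mapsto\bigl(\wh G_{C,s}(\lambda)\bigr)_{C,\ s<m_C,\ \lambda\in\Lambda_C}
\quad\text{is an isomorphism of $L^2(S')$ onto $\ell^2$.}
\end{equation}

Partition $D$ into finitely many sets $V$ so that each $V+\ell$, $\ell\in J$, is either contained in or disjoint from each of the sets $W_j\cap(C+t_j)$. If the $W_j$ are finite unions of boxes, the $V$ can be taken to be boxes. We have
\[
\wh G_{C,s}(\lambda)=\sum_jj^se^{2\pi i\lambda\cdot t_j}\int_{W_j\cap(C+t_j)}g(x)e^{-2\pi i\lambda\cdot x}dx .
\]
Since $\lambda\cdot\ell\in\Z$, this can be written as
\begin{equation}\label{eq:alpha}
\wh G_{C,s}(\lambda)=\sum_{\ell\in J}\sum_V\alpha_{\ell,V}\int_Vg(y+\ell)e^{-2\pi i\lambda\cdot y}dy,
\end{equation}
with uniformly bounded complex coefficients $\alpha_{\ell,V}$ depending on $C$, $s$ and $\lambda$.

\subsection*{Step 2: reading the layer from derivatives}
Choose $\theta\in\R^d$ so that the numbers $\theta\cdot\ell$, $\ell\in J^+$, are distinct. For $c\in\CC^{J^+}$ put
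\[
\Phi_c(z)=\sum_{\ell\in J^+}c_\ell\, e^{-2\pi iz\,\theta\cdot\ell}.
\]
A nonzero sum of $n$ distinct exponentials vanishes at $0$ to order at most $n-1$. By compactness and Hurwitz's theorem there is therefore a $\delta>0$ with the following property. If $c\ne0$ then $\Phi_c$ has fewer than $k+K$ zeros in $|z|<\delta$, counted with multiplicity, and it has fewer than $k$ if $c$ is supported on $J^-$.

Fix $0=z_0<z_1<\dots<z_{k-1}<\delta$, so small that the points $a_r=z_r\theta$ are distinct modulo $L^*$. The bounds on zeros have two consequences.
\begin{enumerate}
\item[(A)] The map $c\mapsto(\Phi_c(z_r))_{0\le r<k}$ is a bijection of $\CC^{J^-}$ onto $\CC^k$.
\item[(B)] There are numbers $b_{\ell r}$ such that every $c\in\CC^{J^+}$ with $\Phi_c(z_r)=0$ for all $0\le r<k$ satisfies
\[
c_\ell=\sum_{r=1}^Kb_{\ell r}\Phi_c'(z_r)\qquad(\ell\in J).
\]
\end{enumerate}
Indeed, such a $c$ vanishes if in addition $\Phi_c'(z_r)=0$ for $1\le r\le K$.

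For $f\in L^2(S)$ and $y\in D$, write $\Phi_y$ for $\Phi_c$ with $c_\ell=f(y+\ell)$. For $\lambda\in L^*+a_r$ we have
\begin{equation}\label{eq:fibre}
\begin{aligned}
\wh f(\lambda)&=\int_D\Phi_y(z_r)\,e^{-2\pi i\lambda\cdot y}dy,\\
\partial_\theta\wh f(\lambda)&=\int_D\bigl(\Phi_y'(z_r)-2\pi i(\theta\cdot y)\Phi_y(z_r)\bigr)e^{-2\pi i\lambda\cdot y}dy .
\end{aligned}
\end{equation}

\subsection*{Step 3: the operator}
Introduce $2K$ further unknown functions $w_r,w_r^*\in L^2(D)$, $1\le r\le K$. Let
\[
\Lambda_0=\bigcup_{r=0}^{k-1}(L^*+a_r).
\]
Let $T_1$ send $(f,w,w^*)$ to the numbers $\wh f(\lambda)$, $\lambda\in\Lambda_0$, together with
\[
\partial_\theta\wh f(\lambda)-\wh{w_r}(\lambda),\qquad
\partial_\theta\wh f(\lambda)-\wh{w_r^*}(\lambda)\qquad(1\le r\le K,\ \lambda\in L^*+a_r).
\]
Each coset of $L^*$ gives an orthogonal basis of $L^2(D)$. So by \eqref{eq:fibre}, up to an isomorphism of the target space, $T_1$ returns the following functions of $y\in D$:
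\[
\Phi_y(z_r)\quad(0\le r<k),\qquad
\Phi_y'(z_r)-w_r(y),\quad \Phi_y'(z_r)-w_r^*(y)\quad(1\le r\le K).
\]

By (A), we may prescribe $f$ arbitrarily on $S'$ and then choose it on the remaining cubes, in exactly one way, so that the functions $\Phi_y(z_r)$ take any given values. After that, $w_r$ and $w^*_r$ are determined by the other data. Thus $T_1$ is onto, and $(f,w,w^*)\mapsto g=f|_{S'}$ is an isomorphism of $\ker T_1$ onto $L^2(S')$.

On $\ker T_1$ we have $w_r=w_r^*=\Phi_y'(z_r)$. By (B),
\[
g(y+\ell)=\sum_{r=1}^Kb_{\ell r}w_r(y)\qquad(y\in D,\ \ell\in J).
\]
Put $\beta_{r,V}=\sum_\ell\alpha_{\ell,V}b_{\ell r}$. Then \eqref{eq:alpha} shows that on $\ker T_1$
\begin{equation}\label{eq:beta}
\wh G_{C,s}(\lambda)=\sum_{r,V}\Bigl(\operatorname{Re}\beta_{r,V}\cdot\wh{\one_Vw_r}(\lambda)
+i\operatorname{Im}\beta_{r,V}\cdot\wh{\one_Vw_r^*}(\lambda)\Bigr).
\end{equation}
Let $T_2$ be the operator, defined for all $(f,w,w^*)$, whose coordinates are the right hand sides of \eqref{eq:beta}. By \eqref{eq:layer} it is an isomorphism on $\ker T_1$. Since $T_1$ is onto, $(T_1,T_2)$ is an isomorphism.

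\subsection*{Step 4: the set $M$}
The operator $(T_1,T_2)$ has the form \eqref{eq:T}. The functions $w_j$ of Lemma \ref{lem:main} are the $\one_Vw_r$ and the $\one_Vw_r^*$, so the sets $V_j$ form $2K$ copies of our partition of $D$. We take $\omega_j(\lambda)=i$ if $\lambda\in L^*$ and $j$ belongs to a starred copy, and $\omega_j(\lambda)=1$ otherwise. This is consistent because the unknowns $w,w^*$ enter $T_2$ only at frequencies in $L^*=L^*+a_0$, and enter $T_1$ only at frequencies in other cosets. All remaining coefficients are real and bounded.

Number the copies by $q=0,\dots,2K-1$. Choose the $R_j$ as in Lemma \ref{lem:main}, with $R_j\in qh+2Kh\Z$ when $V_j$ belongs to copy $q$. Let $M=\bigcup_j(V_j+R_j\ee)$. Then $S\cup M$ has a Riesz basis. Modulo the lattice $2Kh\Z\times h\Z^{d-1}$, the pieces of $M$ partition the box $[0,2Kh)\times[0,h)^{d-1}$. So $M$ tiles by this lattice and has measure $2Kh^d$.
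\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:tile}}\label{sec:suff}

To prove Theorem \ref{thm:main} we must cancel the curved boundary using only flat cuts.

\begin{lemma}\label{lem:cut}
If $S$ can be glued, then there are finitely many disjoint sets $W_j$ covering $S$, each a finite union of boxes, and vectors $t_j$, such that $\sum_j\one_{S\cap W_j}(u+t_j)$ is a step function.
\end{lemma}

\begin{proof}
Extend $\sim$ to $\R^d$ by making each point outside $\partial S$ a class of its own. Conditions (a) and (b) of Definition \ref{def:glue} still hold. Denote the class of $x$ by $[x]$; it is finite.

We claim that for every $x$ there is an open cube $B$ centred at $0$ such that
\begin{equation}\label{eq:sat}
[y+u]\subset[x]+u\qquad(y\in[x],\ u\in B).
\end{equation}
Otherwise, by finiteness, there would be a fixed $y\in[x]$, a fixed $t$ with $y+t\notin[x]$, and $u_n\to0$ with $y+u_n\sim y+u_n+t$. The graph is closed, so $y\sim y+t$, which is a contradiction. We also take $B$ so small that the cubes $y+B$, $y\in[x]$, are disjoint. By \eqref{eq:sat}, the open set $[x]+B$ is a union of classes.

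Cover $\overline S$ by finitely many such sets $U_n=[x_n]+B_n$, and let
\[
U_n'=U_n\setminus(U_1\cup\dots\cup U_{n-1}).
\]
Each $U_n'$ is a finite union of boxes and also a union of classes. Our sets $W_j$ are the sets $U_n'\cap(y+B_n)$, $y\in[x_n]$, and the corresponding vector is $t_j=y$. It remains to show that
\[
m_n(u)=\sum_{y\in[x_n]}\one_{S\cap U_n'}(y+u),\qquad u\in B_n,
\]
is a step function.

Cut $B_n$ by finitely many hyperplanes parallel to the coordinate hyperplanes, so that on each open cell $C$ the set $A=\{y\in[x_n]:y+u\in U_n'\}$ does not depend on $u$. On $C$ we have $m_n(u)=\sum_{y\in A}\one_S(y+u)$. For $u_0\in C$, the set $A+u_0$ is a union of classes, by \eqref{eq:sat}. So (b) shows that $m_n$ is almost everywhere constant near $u_0$. As $C$ is connected, $m_n$ is almost everywhere constant on $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $h$ so that $K<k$ and $2Kh^d<\eps$, and take $W_j$ and $t_j$ from Lemma \ref{lem:cut}. The set $S\setminus S'$ is a finite union of cubes. Hence replacing $S$ by $S'$ changes $\sum_j\one_{S\cap W_j}(u+t_j)$ only by a step function. Lemma \ref{lem:fold} now applies.
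\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tile}]
We use the following theorem of Grabowski, M\'ath\'e and Pikhurko \cite{GMP}. Suppose that $A,B\subset\R^d$ are bounded sets of equal measure, with nonempty interiors and with boundaries of upper box dimension less than $d$. Then $A$ can be partitioned into finitely many measurable sets whose translates partition $B$.

Choose $h$ as in the previous proof. The boundary of $S'$ has upper box dimension less than $d$. If $|S'|>0$, then $S'$ has nonempty interior, and we apply the theorem to $S'$ and a cube. This gives the hypothesis of Lemma \ref{lem:fold}, with $m$ the indicator of the cube. If $|S'|=0$ the hypothesis holds with $m=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:iff}}\label{sec:nec}

Theorem \ref{thm:main} gives (i)$\Rightarrow$(ii), and Theorem A gives (ii)$\Rightarrow$(iii). In this section we prove (iii)$\Rightarrow$(i), passing through (iv) when $d=2$.

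\subsection{Jumps}
We use basic facts about the dimension of semialgebraic sets, for which see \cite{BCR}. In particular, a semialgebraic set and its Zariski closure have the same dimension, and a proper algebraic subset of an irreducible algebraic set has smaller dimension. A semialgebraic subset of full dimension in an algebraic set $Y$ has nonempty interior relative to $Y$. Note also that an algebraic set which is invariant under a translation $t\ne0$ is a union of lines parallel to $t$.

A \emph{hypersurface} will mean an irreducible real algebraic set of dimension $d-1$. ``Almost everywhere'' on a hypersurface refers to surface measure. We call a hypersurface \emph{curved} if no nonzero translation preserves it. In the plane, a hypersurface which is not curved is a line.

Let $X$ be a bounded semialgebraic set and let $n$ be a unit vector. The \emph{jump} of $X$ at $z$ in the direction $n$ is
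\[
j_X(z,n)=\lim_{s\downarrow0}\bigl(\one_X(z+sn)-\one_X(z-sn)\bigr).
\]
For a curved hypersurface $Y$, let $T(Y,X)$ be the set of $t$ for which $(Y+t)\cap\partial X$ has dimension $d-1$. This set is finite, because $Y+t$ must then be a component of the Zariski closure of $\partial X$. For any other $t$ we have $z+t\notin\partial X$ for almost every $z\in Y$.

\begin{definition}
The set $X$ is \emph{balanced} if the following hold.
\begin{enumerate}
\item[(B1)] For every curved hypersurface $Y$ and almost every $z\in Y$, with $n$ a unit normal to $Y$ at $z$,
\[
\sum_{t\in T(Y,X)}j_X(z+t,n)=0 .
\]
\item[(B2)] If $d=2$, then for every unit vector $n$,
\[
\sum_{l}\int_lj_X(z,n)\,dz=0,
\]
where the sum is over all lines $l$ perpendicular to $n$.
\end{enumerate}
\end{definition}

Only finitely many lines contribute in (B2). In (B1), the set $T(Y,X)$ may be replaced by any larger finite set. Both sums are therefore additive in $\one_X$. So (iii)$\Rightarrow$(i) follows from the next two lemmas.

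\begin{lemma}\label{lem:balance}
A bounded semialgebraic set with a Riesz basis is balanced.
\end{lemma}

\begin{lemma}\label{lem:glue}
If $S$ is as in Theorem \ref{thm:iff} and is balanced, then $S$ can be glued. If $d=2$, it also satisfies \textup{(iv)}, and \textup{(iv)} implies \textup{(i)}.
\end{lemma}

\subsection{Projections}
The passage to a stationary family of frequency sets is due to Ortega-Cerd\`a \cite{OC}. We use it in the discrete form given by Chen and Zheng \cite{CZ}, and include the short proofs.

Call two orthogonal projections $P,Q$ \emph{$c$-transversal}, where $c>0$, if $PQP\ge cP$ and $QPQ\ge cQ$. This holds for some $c$ exactly when $Q$ maps $\ran P$ isomorphically onto $\ran Q$. For fixed $c$, the property passes to strong limits.

\begin{lemma}\label{lem:exchange}
Let $P^+$ and $P^-$ be commuting projections, both $c$-transversal to $Q$. Let $K^\pm=\ran P^\pm(1-P^\mp)$. Then the von Neumann algebra generated by $P^+$, $P^-$ and $Q$ contains a partial isometry from $K^+$ onto $K^-$.
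\end{lemma}

\begin{proof}
The operator $A=(P^-QP^-+1-P^-)^{-1}P^-Q$ sends $f\in\ran P^+$ to the unique $g\in\ran P^-$ with $Qg=Qf$. It maps $\ran P^+$ isomorphically onto $\ran P^-$, and it is the identity on their intersection. Hence $P^-(1-P^+)AP^+(1-P^-)$ maps $K^+$ isomorphically onto $K^-$. Take the partial isometry in its polar decomposition.
\end{proof}

Suppose that $X$ has a Riesz basis. By Lemma \ref{lem:taylor} we may round its frequencies to $\delta\Z^d$, for any small enough $\delta$. After a dilation and a translation we may therefore assume that $\Lambda\subset\Z^d$ and that $X\subset[0,\frac12]^d$. We regard $X$ as a subset of $\T^d=\R^d/\Z^d$.

Let $\Omega\subset\{0,1\}^{\Z^d}$ be the closure of the set of translates of $\one_\Lambda$, and fix an ergodic shift-invariant probability measure on $\Omega$. For $\varphi\in L^2(\Omega)$ put $(U_n\varphi)(\omega)=\varphi(\omega(\cdot+n))$. Let $e_n$ denote the exponential with frequency $n$, and $\Pi_n$ the projection onto it.

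Fix $1\le r\le d$, and write points of $\T^d$ as $(u,x)\in\T^{d-r}\times\T^r$. Define a spectral measure $E$ on $\T^r$ by
\[
U_{(0,n)}^{-1}=\int_{\T^r}e^{2\pi in\cdot\xi}\,dE(\xi),\qquad n\in\Z^r.
\]
On $L^2(\Omega)\otimes L^2(\T^{d-r})$ consider the projections
\[
P_x=\int_{\T^r}dE(\xi)\otimes\one_X(u,x+\xi),\qquad
Q=\sum_{m\in\Z^{d-r}}\omega(m,0)\otimes\Pi_m .
\]
Here $\one_X(u,x+\xi)$ and $\omega(m,0)$ act by multiplication, as functions of $u$ and of $\omega$ respectively.

\begin{lemma}\label{lem:transfer}
There is a $c>0$ such that $P_x$ and $Q$ are $c$-transversal for almost every $x\in\T^r$.
\end{lemma}

\begin{proof}
The Riesz basis property says that the projections $\one_X$ and $\sum_{n\in\Lambda}\Pi_n$ on $L^2(\T^d)$ are $c$-transversal for some $c$. The same holds for translates of $\Lambda$. By taking strong limits, it holds for every $\omega\in\Omega$. So $1\otimes\one_X$ and $\sum_n\omega(n)\otimes\Pi_n$ are $c$-transversal on $L^2(\Omega)\otimes L^2(\T^d)$.

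Conjugate both by the unitary operator $\sum_{m,n}U_{(0,n)}^{-1}\otimes\Pi_{(m,n)}$. The second projection becomes $Q$, acting in the same way for every $x$. Multiplication by $e_{(m,n)}$ becomes $U_{(0,n)}^{-1}\otimes e_{(m,n)}$, so the first projection becomes the direct integral of the $P_x$. The two inequalities therefore hold in almost every fibre.
\end{proof}

\subsection{Proof of Lemma \ref{lem:balance}}
\subsubsection*{Curved hypersurfaces}
Fix a curved $Y$ and let $T=T(Y,X)$. Choose the dilation above so that the points of $T$ are distinct modulo $\Z^d$. Take $r=d$, so that $P_x=E(X-x)$. By ergodicity, $\Gamma=\{\xi:E(\{\xi\})\ne0\}$ is a subgroup of $\T^d$, and $E(\{\xi\})$ has rank one for $\xi\in\Gamma$. Let $\sigma$ be a finite measure with the same null sets as $E$.

If $\xi\notin T$ modulo $\Z^d$, then $z+\xi\notin\partial X$ in $\T^d$ for almost every $z\in Y$. By Fubini's theorem, almost every $z\in Y$ satisfies
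\[
\sigma\{\xi\in\T^d\setminus T:z+\xi\in\partial X\}=0 .
\]
For almost every $z$ it is also true that $Y$ is smooth near $z$, and that $\partial X-t$ (taken modulo $\Z^d$) is contained in $Y$ near $z$, for each $t\in T$. Fix such a $z$, with normal $n$.

Let $x$ tend to $z$ from either side of $Y$, through points allowed by Lemma \ref{lem:transfer}. Then $\one_X(x+\xi)$ converges for $\sigma$-almost every $\xi$. So $P_x$ converges strongly to commuting projections $P^\pm$, both $c$-transversal to $Q$, and
\[
P^+-P^-=\sum_{t\in T}j_X(z+t,n)E(\{t\}).
\]
By Lemma \ref{lem:exchange} we have $\dim K^+=\dim K^-$, which says that
\[
\sum_{t\in T\cap\Gamma}j_X(z+t,n)=0 .
\]
Applying this to $Y+t_0$, for each $t_0\in T$, gives the same identity for the part of $T$ in any coset of $\Gamma$. Summing over the cosets proves (B1).

\subsubsection*{Lines in the plane}
Here we use the trace argument of \cite{CZ}. Rotate so that $n=(0,1)$, make the reduction above, and take $r=1$. For $x\in\T$ put
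\[
I_x^\pm=\{u:j_X((u,x),n)=\pm1\}.
\]
These sets are null for all but finitely many $x$. Let $H_\xi=\ran E(\{\xi\})$ and $\Gamma=\{\xi:H_\xi\ne0\}$. Thus $H_0$ consists of the functions invariant under the vertical shift.

For each $\xi\in\Gamma$ there is a $\varphi_\xi\in H_\xi$ with $|\varphi_\xi|=1$. Indeed, take a nonzero $\varphi\in H_\xi$. The sets $\{U_{(m,0)}\varphi\ne0\}$ are invariant under the vertical shift, and by ergodicity they cover $\Omega$. So we may patch together the functions $U_{(m,0)}\varphi/|U_{(m,0)}\varphi|$. It follows that $\Gamma$ is a group and that $H_\xi=\varphi_\xi H_0$.

Fix any $x_0\in\T$. Let $x\to x_0$ from above and from below, through points allowed by Lemma \ref{lem:transfer}. Since $X$ is semialgebraic, $\one_X(u,x+\xi)$ has one-sided limits for all $u$ and $\xi$. We get commuting strong limits $P^\pm$, both $c$-transversal to $Q$, with
\[
K^\pm=\bigoplus_{\xi\in\Gamma}H_\xi\otimes L^2(I^\pm_{x_0+\xi}).
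\]
Let $V$ be the partial isometry of Lemma \ref{lem:exchange}. The projections $P^\pm$ and $Q$ commute with $U_{(1,0)}\otimes e_1$, and with multiplication by bounded functions in $H_0$. Hence so does $V$. Write
\[
V(\varphi_\xi\otimes e_m)=\sum_{m'\in\Z,\ \xi'\in\Gamma}a_{m'\xi',m\xi}\,\varphi_{\xi'}\otimes e_{m'},\qquad a_{m'\xi',m\xi}\in H_0 .
\]
Commutation with bounded functions in $H_0$ shows that the coefficients of $V^*$ are given by the conjugate transpose of this matrix. Commutation with $U_{(1,0)}\otimes e_1$ shows that $\|a_{m'\xi',m\xi}\|_{L^2(\Omega)}$ depends only on $m'-m$, $\xi$ and $\xi'$. Therefore
\[
\sum_{\xi\in\Gamma}\|V(\varphi_\xi\otimes e_0)\|^2
=\sum_{m,\xi,\xi'}\|a_{m\xi',0\xi}\|^2
=\sum_{\xi'\in\Gamma}\|V^*(\varphi_{\xi'}\otimes e_0)\|^2 .
\]
The left hand side equals $\sum_{\xi\in\Gamma}|I^+_{x_0+\xi}|$, and the right hand side equals $\sum_{\xi\in\Gamma}|I^-_{x_0+\xi}|$. Summing over the cosets of $\Gamma$ proves (B2).\qed

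\subsection{Proof of Lemma \ref{lem:glue}}
Let $Y_1,\dots,Y_q$ be the hypersurfaces which meet $\partial S$ in a set of dimension $d-1$. They cover $\partial S$ apart from a set of dimension at most $d-2$. A set of that dimension does not disconnect a ball. So to verify (b) at a point with finite class $A$, it is enough to show that
\[
F(u)=\sum_{y\in A}\one_S(y+u)
\]
has zero jump at almost every point near $0$ of each hypersurface $Y_i-y$, $y\in A$.

\subsubsection*{The plane}
From each family of curved $Y_i$ which are translates of one another, choose one member $Y$. Remove finitely many points from $Y$, so that what remains consists of smooth arcs with the following property. For every arc $\gamma$ and every $t\in T(Y,S)$, the arc $\gamma+t$ is either disjoint from $\partial S$, or is a relatively open subset of $\partial S$ with $S$ on one side of it. By (B1), for each $\gamma$ the translates of the second kind can be paired so that $S$ lies on opposite sides.

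The rest of $\partial S$ consists of finitely many segments and points. By (B2), the segments in any one direction which have $S$ on one side have the same total length as those which have $S$ on the other. After a subdivision they too can be paired by translations. This proves (iv).

Now assume (iv). Let $\sim$ be generated by the relations $x\sim x+t$, $x\in\overline\gamma$, over all the pairs $\gamma,\gamma+t$. A point inside an arc has a class of two points, and the remaining points are finitely many. So (a) holds.

Suppose that $u$ is small, $y\in A$ and $y+u$ lies on an arc $\gamma$, paired with $\gamma+t$. Then $y\in\overline\gamma$, so $y+t\in A$. The contributions of $y$ and $y+t$ to the jump of $F$ cancel, and (b) follows.

\subsubsection*{Boundaries with no segments}
Every $Y_i$ is curved. Otherwise $Y_i$ would be a union of lines, and $\partial S$, which contains a relatively open part of it, would contain a segment. Let $T=\bigcup_iT(Y_i,S)$, a finite symmetric set. Join $x,y\in\partial S$ by an edge if $y-x\in T$, and let the classes of $\sim$ be the connected components of this graph.

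We claim that the classes have bounded size. Let $Z_n$ be the set of points whose class has at least $n$ elements. It is a finite union of semialgebraic sets
\[
Z(N)=\{x:x+N\subset\partial S\},
\]
where $N$ runs over the $n$-point sets which contain $0$ and are connected by steps in $T$. The $Z_n$ decrease. So for large $n$ their Zariski closures are all equal to one algebraic set $Z$.

Suppose that $Z\ne\emptyset$. Let $e=\dim Z$, and take $n$ large, in particular larger than the number of irreducible components of $Z$. Some $Z(N)$ has dimension $e$. Let $Z'$ be an $e$-dimensional irreducible component of its Zariski closure. For $a\in N$ we have $Z(N)+a\subset Z_n$, so $Z'+a$ is an irreducible component of $Z$. Two of these $n$ translates must coincide, so $Z'$ is a union of parallel lines. But $Z(N)\subset\partial S$ contains a relatively open part of $Z'$, and hence a segment. This contradiction proves the claim.

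It follows that $\sim$ is a finite composition of closed relations on the compact set $\partial S$, each with finitely many differences. This gives (a).

For (b), let $A$ be a class. Take a ball $B$ around $0$ so small that, for $y\in A$ and $t\in T$, the ball $y+t+B$ meets $\partial S$ only if $y+t\in\partial S$. In that case $y+t\in A$. Fix $i$ and $y_0\in A$. At almost every $u\in B\cap(Y_i-y_0)$ the jump of $F$ in the normal direction $n$ is
\[
\sum_{y\in A}j_S\bigl(z+(y-y_0),n\bigr),\qquad z=y_0+u\in Y_i .
\]
The terms with $y-y_0\notin T(Y_i,S)$ vanish for almost every $u$. By the choice of $B$, every $t\in T(Y_i,S)$ with $j_S(z+t,n)\ne0$ does occur in the sum. So the jump equals the sum in (B1), which is zero. This proves the lemma, and with it Theorem \ref{thm:iff}.\qed

\section{Remarks on the proof}

The boxes in Theorem \ref{thm:main} are small but numerous, and they lie very far apart. We have no control on the Riesz constants as $\eps\to0$. By Theorem \ref{thm:iff}, for the sets considered there, removing $M$ amounts to the following cancellation problem. If $M$ is a finite union of boxes, disjoint from $S$, and $S\cup M$ has a Riesz basis, must $S$ have one? Theorem \ref{thm:tile}, applied to the disk, shows that the answer is negative when $M$ is only assumed to be a lattice tile. A positive answer would have to use the shape of $M$, and not merely the fact that $M$ has a basis.

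In dimension three and higher, the assumption that $\partial S$ contains no segment is used twice. It makes every hypersurface in the boundary curved, and it makes the classes of $\sim$ finite. When there are segments, the identifications may act on a straight edge as an interval exchange with infinite orbits, and Lemma \ref{lem:cut} no longer applies. We have not treated this case.

\begin{thebibliography}{KNO}

\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}. Springer, 1998.

\bibitem[CZ]{CZ} M.-L. Chen and J. Zheng, \emph{Exponential Riesz bases on convex bodies and cylinders}. arXiv:2612.33279.

\bibitem[DL]{DL} A. Debernardi and N. Lev, \emph{Riesz bases of exponentials for convex polytopes with symmetric faces}. J. Eur. Math. Soc. 24 (2022), 3017--3029.

\bibitem[GMP]{GMP} \L. Grabowski, A. M\'ath\'e and O. Pikhurko, \emph{Measurable circle squaring}. Ann. of Math. 185 (2017), 671--710.

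\bibitem[GL14]{GL14} S. Grepstad and N. Lev, \emph{Multi-tiling and Riesz bases}. Adv. Math. 252 (2014), 1--6.

\bibitem[GL18]{GL18} S. Grepstad and N. Lev, \emph{Riesz bases, Meyer's quasicrystals, and bounded remainder sets}. Trans. Amer. Math. Soc. 370 (2018), 4273--4298.

\bibitem[K]{K} M. N. Kolountzakis, \emph{Multiple lattice tiles and Riesz bases of exponentials}. Proc. Amer. Math. Soc. 143 (2015), 741--747.

\bibitem[KN15]{KN15} G. Kozma and S. Nitzan, \emph{Combining Riesz bases}. Invent. Math. 199 (2015), 267--285.

\bibitem[KN16]{KN16} G. Kozma and S. Nitzan, \emph{Combining Riesz bases in $\R^d$}. Rev. Mat. Iberoam. 32 (2016), 1393--1406.

\bibitem[KNO]{KNO} G. Kozma, S. Nitzan and A. Olevskii, \emph{A set with no Riesz basis of exponentials}. Rev. Mat. Iberoam. 39 (2023), 2007--2016.

\bibitem[OC]{OC} J. Ortega-Cerd\`a, \emph{There are no Riesz bases of exponentials in balls and triangles}. arXiv:2609.18426.

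\bibitem[W]{W} Z. Wan, \emph{Sets with no Riesz bases of exponentials}. arXiv:2609.16674.

\end{thebibliography}
\end{document}
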